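\documentclass[english]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{babel}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\fU}{\mathfrak{U}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\title{Fully Invariant Subgroups Generated by One Word -\\ Infinite Ascending Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the free group of rank two, the fully invariant subgroups that are generated by one element correspond to group laws in two variables. Olshanskii asked whether such subgroups can form an infinite ascending chain. We prove that they can. More generally, every countable partial order is realised by inclusions between such subgroups, and the generating elements can be taken from the commutator subgroup.
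\end{abstract}

\section*{Introduction}

Let $F$ be the free group on $x,y$. For a word $w\in F$, the least fully invariant subgroup containing $w$ is the verbal subgroup $w(F)$, which is generated by the values of $w$ in $F$. An inclusion $v(F)\leq w(F)$ holds exactly when every group satisfying the law $w=1$ also satisfies the law $v=1$. So an ascending chain of these subgroups is the same thing as a sequence of laws in two variables, each stronger than the one before.

Infinite ascending chains of fully invariant subgroups have been known since the finite basis problem was solved in the negative by Olshanskii \cite{Ol}, Adian \cite{Ad70} and Vaughan-Lee \cite{VL}. In a free group of infinite rank, the terms of such a chain can be taken to be generated by one word each, because finitely many laws are equivalent to their product once they are written in disjoint sets of variables. This uses more and more variables. Adian's independent laws involve only two variables, and therefore give a chain in $F$, but the $k$-th term of that chain is given by $k$ words. The following question of Olshanskii appears among the problems on free groups in \cite{BMS}: does $F$ have an infinite ascending chain of fully invariant subgroups, each of which is generated, as a fully invariant subgroup, by a single element? We know of no earlier answer.

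We show that the answer is positive. In fact, for every countable partially ordered set $\Lambda$ there are words $w_{\lambda}\in F$, $\lambda\in\Lambda$, such that
\[
w_{\lambda}(F)\leq w_{\mu}(F)\iff\lambda\leq\mu
\]
(Theorem \ref{thm:periodic}). Thus there are even chains ordered like the rationals. The first words we construct define varieties of finite exponent. We then show that the $w_{\lambda}$ can also be chosen in $[F,F]$, so that they are laws of every abelian group (Theorem \ref{thm:commutator}).

The construction has two parts. First, three fixed laws in two variables force a group to contain an elementary abelian $p$-subgroup on which an elementary abelian $q$-section acts. Idempotents of this action allow any finite number of conditions to be combined into one further law. The many variables which these conditions require are replaced by free generators of the kernel of a map onto an infinite Burnside group. Second, the four laws are merged into one. They involve powers of $x$ and $y$ which have coprime orders modulo the centre, so that each law can be recovered from the merged word by a substitution.

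Some of the ingredients are classical. Splitting a power of $x$ off a law by setting $y=1$ is a basic device of the theory of varieties (see \cite{Ne}), and extensions by layers of coprime exponent were used to separate varieties already in \cite{Ol}. The deep results we use are the infiniteness of free Burnside groups \cite{Ad79} and the existence of many varieties of a fixed exponent \cite{Ol,Ko}.

Section \ref{sec:prelim} fixes notation and collects the facts that will be needed. In Section \ref{sec:systems} we attach a system of four laws to every monotone Boolean function, and compare these systems. Section \ref{sec:single} replaces each system by a single law, in two ways, and deduces the theorems.

\section{Preliminaries\label{sec:prelim}}

We write $g^{h}=h^{-1}gh$, $[g,h]=g^{-1}h^{-1}gh$ and $[g,h,k]=[[g,h],k]$. For a group $G$, the commutator subgroup is $G'$, and $G^{r}$ is the subgroup generated by all $r$-th powers. For $w\in F$ put $\bar{w}(x,y)=w(x^{-1},y^{-1})$. We will often use the fact that the value of a word from $F'$ does not change when its arguments are multiplied by central elements.

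\subsubsection*{Laws and varieties}

We follow the terminology of \cite{Ne}. The product $\fX\fU$ of two varieties consists of the groups having a normal subgroup in $\fX$ with quotient in $\fU$. The least normal subgroup of $G$ with quotient in $\fX$ is denoted $\fX(G)$; it is fully invariant. Denote by $\fB_{r}$ the variety of groups of exponent dividing $r$, and by $\fN_{r}$ its subvariety of groups of nilpotency class at most $2$.

\begin{rem}
\label{rem:implication}For $v,w\in F$, we have $v(F)\leq w(F)$ iff the law $w=1$ implies the law $v=1$. Indeed, an element of $w(F)$ is a product of values of $w^{\pm1}$, and conversely the group $F/w(F)$ satisfies $w=1$.
\end{rem}

\subsubsection*{The Engel word}

Denote $E(x,y)=[x,y,y]$. By a theorem of Levi \cite{Le}, a group satisfying the law $E=1$ also satisfies the law $[x,y,z]^{3}=1$.

\begin{lem}
\label{lem:engel}Let $Z$ be a central subgroup of a group $G$, let $r\geq5$ be a prime, and put $P=\{g\in G:\,g^{r}\in Z\}$. Suppose that $E(g,h)=1$ for all $g,h\in P$. Then $P$ is a normal subgroup of class at most $2$, the exponent of $P'$ divides $r$, and $g\mapsto g^{r}$ is a homomorphism $P\rightarrow Z$.
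\end{lem}

\begin{proof}
Let $g,h\in P$. Since $E(g,h)=E(h,g)=1$, the element $[g,h]$ commutes with $g$ and with $h$. Hence $[g,h]^{r}=[g^{r},h]=1$, and
\[
(gh)^{r}=g^{r}h^{r}[h,g]^{r(r-1)/2}=g^{r}h^{r}\in Z.
\]
So $P$ is a subgroup, clearly normal, and taking $r$-th powers is a homomorphism on it. For $g,h,k\in P$ the element $[g,h,k]$ is a commutator of two elements of $P$, so its order divides $r$. By Levi's theorem its order also divides $3$, hence it is trivial. Thus $P'$ is central in $P$, and it is generated by elements of order dividing $r$.
\end{proof}

\begin{lem}
\label{lem:odd}The word $\bar{E}$ is conjugate in $F$ to $E^{-1}$.
\end{lem}

\begin{proof}
As $[x,y]=(y^{-1})^{x}y$, we have $E=[(y^{-1})^{x},y]^{y}$. So $\bar{E}$ is conjugate to $[y^{x^{-1}},y^{-1}]$. Conjugating this by $x$ gives $[y,(y^{-1})^{x}]$, which is the inverse of $[(y^{-1})^{x},y]$.
\end{proof}

\subsubsection*{The Burnside kernel}

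Fix $n=665$. Let $\Gamma=\langle x,y\,\vert\,x^{n},y^{n}\rangle$ and $K=\Gamma^{n}$. The quotient $\Gamma/K=F/F^{n}$ is the free Burnside group of rank $2$ and exponent $n$, which is infinite by the Novikov-Adian theorem in the form proved in \cite{Ad79}. A word of $F^{n}$ and its image in $K$ will be denoted by the same letter.

\begin{lem}
\label{lem:kernel}Let $X$ be a countably infinite set and let $t\in X$. There are words $\kappa_{z}\in F'\cap F^{n}$, $z\in X$, with the following property. For every group $H$ and every family $(h_{z})_{z\in X}$ of elements of $H$, there is a homomorphism $\rho:K\rightarrow H$ such that $\rho(\kappa_{z})=h_{z}$ for all $z\in X$, and $\rho(\bar{\kappa}_{t})=1$.
\end{lem}

\begin{proof}
Since $\Gamma/\Gamma'=(\ZZ/n)^{2}$, we have $K\leq\Gamma'$. The group $\Gamma'$ acts freely on the Bass-Serre tree of $\Gamma$, in which each $g\in\Gamma$ is an edge joining $g\langle x\rangle$ to $g\langle y\rangle$. So $\Gamma'$ is the fundamental group of a finite graph with edge set $(\ZZ/n)^{2}$, based at the image of the vertex $\langle y\rangle$. The group $K$ is a non-trivial normal subgroup of infinite index in this free group, and is therefore free of countably infinite rank.

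Consider the elements $k_{1}=(xy)^{n}$ and $k_{2}=(x^{-1}y^{-1})^{n}$ of $K$. The loop representing $k_{1}$ consists of the edges $(i,i)$ and $(i+1,i)$, $i\in\ZZ/n$, each crossed once. The loop representing $k_{2}$ consists of the edges $(-i,-i)$ and $(-i-1,-i)$, each crossed once. So the edge $(1,0)$ appears only in the first loop, and the edge $(-1,0)$ only in the second. Collapse all the vertices and all the other edges to a point. This gives a homomorphism $\psi$ from $\Gamma'$ to a free group of rank $2$, for which $\psi(k_{1}),\psi(k_{2})$ is a basis.

Write $K=K_{0}*K_{1}$, where $K_{0}$ is a finitely generated free factor containing $k_{1}$ and $k_{2}$. Let $\kappa_{t}$ represent $k_{1}$, so that $\bar{\kappa}_{t}$ represents $k_{2}$, and let the remaining $\kappa_{z}$ represent a basis of $K_{1}$. The representatives can be chosen in $F'$ because $K\leq\Gamma'$, and they lie in $F^{n}$, which is the preimage of $K$. On $K_{0}$, define $\rho$ to be $\psi$ followed by $\psi(k_{1})\mapsto h_{t}$, $\psi(k_{2})\mapsto1$. On $K_{1}$, define it by $\kappa_{z}\mapsto h_{z}$.
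\end{proof}

\subsubsection*{Monotone functions of varieties}

Let $u_{1},u_{2},\ldots$ be a list of all group words, rewritten so that different words of the list have no variable in common. To a variety $\fU$ attach the sequence $\xi(\fU)\in\{0,1\}^{\NN}$ whose $j$-th coordinate is $0$ if $u_{j}=1$ is a law of $\fU$, and $1$ otherwise. Then $\fU\subseteq\fU'$ iff $\xi(\fU)\leq\xi(\fU')$ coordinatewise.

\begin{defn}
Denote by $\cM$ the set of order-preserving functions $f:\{0,1\}^{\NN}\rightarrow\{0,1\}$ which depend on finitely many coordinates. It is ordered pointwise. We write $f(\fU)$ for $f(\xi(\fU))$.

Call a positive integer $e$ \emph{rich} if $\fB_{e}$ has an uncountable family of subvarieties, none of which contains another.
\end{defn}

\begin{thm}
\label{thm:rich}\emph{(i) (Olshanskii \cite{Ol})} There is a rich integer.

\emph{(ii) (Kozhevnikov \cite{Ko})} There is an odd rich integer.
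\end{thm}

Here is how these statements are read off the cited papers. Olshanskii constructs finite groups $G_{1},G_{2},\ldots$ of a common finite exponent, none of which lies in the variety generated by the others (see also Section 7 of \cite{Dr}). The varieties generated by $\{G_{i}\}_{i\in I}$, where $I$ runs through an uncountable family of pairwise incomparable subsets of $\NN$, are then pairwise incomparable. Kozhevnikov constructs, for every sufficiently large prime $\ell$, continuum many varieties of exponent $\ell$ which cover the variety of abelian groups of exponent $\ell$ (see also the introduction of \cite{IS}). Distinct covers of a variety are incomparable. Part (ii) is needed only for Theorem \ref{thm:commutator}.

\begin{lem}
\label{lem:poset}Let $e$ be rich and let $\Lambda$ be a countable partially ordered set. There are functions $f_{\lambda}\in\cM$, $\lambda\in\Lambda$, such that:
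\begin{enumerate}
\item if $\lambda\leq\mu$ then $f_{\lambda}\leq f_{\mu}$;
\item if $\lambda\nleq\mu$ then some variety $\fU\subseteq\fB_{e}$ has $f_{\lambda}(\fU)=1$ and $f_{\mu}(\fU)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $C\subseteq\{0,1\}^{\NN}$ be an uncountable set of pairwise incomparable sequences $\xi(\fU)$, $\fU\subseteq\fB_{e}$. Discard the countably many points which have a neighbourhood meeting $C$ in a countable set. After that, $C$ is non-empty and has no isolated points.

We first construct $\varphi_{1},\varphi_{2},\ldots\in\cM$ such that $(\varphi_{1},\ldots,\varphi_{k})$ maps $C$ onto $\{0,1\}^{k}$ for every $k$. Suppose this has been done for some $k\geq0$. The fibre over each $\eta\in\{0,1\}^{k}$ is non-empty and open in $C$, so it contains two distinct points $\xi^{\eta},\zeta^{\eta}$. By incomparability, for all $\eta,\eta'\in\{0,1\}^{k}$ there is a coordinate $j(\eta,\eta')$ at which $\xi^{\eta}$ is $1$ and $\zeta^{\eta'}$ is $0$. The function
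\[
\varphi_{k+1}(\xi)=\max_{\eta}\,\min_{\eta'}\,\xi_{j(\eta,\eta')}
\]
belongs to $\cM$. It equals $1$ at every $\xi^{\eta}$ and $0$ at every $\zeta^{\eta}$, as required.

The rest is the usual way of embedding a countable order in a free distributive lattice. Enumerate $\Lambda=\{\lambda_{1},\lambda_{2},\ldots\}$ without repetitions, and define recursively
\[
f_{k}^{-}=\max\{f_{i}:\,i<k,\ \lambda_{i}<\lambda_{k}\},\qquad f_{k}^{+}=\min\{f_{i}:\,i<k,\ \lambda_{i}>\lambda_{k}\},
\]
\[
f_{\lambda_{k}}=f_{k}=\max\left(f_{k}^{-},\,\min(\varphi_{k},f_{k}^{+})\right),
\]
where an empty maximum is $0$ and an empty minimum is $1$. If (i) holds for indices below $k$, then $f_{k}^{-}\leq f_{k}^{+}$, and hence $f_{k}^{-}\leq f_{k}\leq f_{k}^{+}$. This proves (i) by induction.

Suppose $\lambda_{a}\nleq\lambda_{b}$. Choose $\xi\in C$ such that, for all $k\leq\max(a,b)$, $\varphi_{k}(\xi)=1$ iff $\lambda_{k}\geq\lambda_{a}$. We claim that $f_{k}(\xi)=\varphi_{k}(\xi)$ for these $k$. If $\lambda_{k}\geq\lambda_{a}$, then every element above $\lambda_{k}$ is above $\lambda_{a}$, so by induction $f_{k}^{+}(\xi)=1$, and $f_{k}(\xi)=1$. Otherwise no element below $\lambda_{k}$ is $\geq\lambda_{a}$, so by induction $f_{k}^{-}(\xi)=0$, and $f_{k}(\xi)=0$. In particular $f_{a}(\xi)=1$ and $f_{b}(\xi)=0$.
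\end{proof}

\section{Systems of four laws\label{sec:systems}}

Fix a positive integer $e$ and put $d=en$. Choose distinct primes $p,q\geq5$ which do not divide $d$, and put $N=pqd$. Choose positive integers $\alpha,\beta,\gamma$ with
\[
\begin{array}{lll}
\alpha\equiv1\pmod p,\quad & \beta\equiv1\pmod q,\quad & \gamma\equiv1\pmod d,\\
\alpha\equiv0\pmod{qd},\quad & \beta\equiv0\pmod{pd},\quad & \gamma\equiv0\pmod{pq}.
\end{array}
\]
Modulo $N$, each of them equals its own square, and the product of any two of them is zero. If $e$ is odd then so is $N$, and in that case we choose $\alpha,\beta,\gamma$ to be even.

\begin{defn}
A group is \emph{layered} if it satisfies the three laws
\begin{align}
[x^{N},y] & =1,\tag{L0}\\
E(x^{\alpha},y^{\alpha}) & =1,\tag{L1}\\
E(x^{\beta},y^{\beta})^{p} & =1.\tag{L2}
\end{align}
For a group $G$ satisfying (L0), denote by $Z$ the central subgroup $G^{N}$, and put
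\[
P=\{g\in G:\,g^{p}\in Z\},\qquad A=\{g\in G:\,g^{q}\in P\}.
\]
\end{defn}

\begin{lem}
\label{lem:layers}Let $G$ satisfy \emph{(L0)} and \emph{(L1)}.
\begin{enumerate}
\item $P$ is a characteristic subgroup containing all $\alpha$-th powers. The group $P'$ is an elementary abelian $p$-group centralised by $P$, and $g\mapsto g^{p}$ is a homomorphism $P\rightarrow Z$.
\item If $G$ also satisfies \emph{(L2)}, then $A$ is a characteristic subgroup containing $P$ and all $\beta$-th powers, and $A/P\in\fN_{q}$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $N$ divides $\alpha p$, all $\alpha$-th powers lie in $P$. If $g\in P$ then $g^{\alpha}\in gZ$, because $\alpha\equiv1\pmod p$. So (L1) gives $E(g,h)=1$ for all $g,h\in P$, and Lemma \ref{lem:engel} yields (i).

Since $N$ divides $\beta q$, all $\beta$-th powers lie in $A$. If $g\in A$ then $g^{\beta}\in gP$. By (L2), all values of $E(x^{\beta},y^{\beta})$ lie in $P$, and so $E(g,h)\in P$ for all $g,h\in A$. Now apply Lemma \ref{lem:engel} to $G/P$, its trivial subgroup and the prime $q$. Both $P$ and $A$ are characteristic by their definition.
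\end{proof}

\begin{lem}
\label{lem:examples}Suppose that $G$ has normal subgroups $P_{0}\leq A_{0}$ with $P_{0}\in\fN_{p}$, $A_{0}/P_{0}\in\fN_{q}$ and $G/A_{0}\in\fB_{d}$. Then $G$ is a layered group of exponent dividing $N$, with $P=P_{0}$ and $A=A_{0}$.
\end{lem}

\begin{proof}
For $g\in G$ we have $g^{d}\in A_{0}$, $g^{qd}\in P_{0}$ and $g^{N}=1$. So (L0) holds and $Z=1$. All $\alpha$-th powers lie in $P_{0}$, which gives (L1). All $\beta$-th powers lie in $A_{0}$, so the values of $E(x^{\beta},y^{\beta})$ lie in $P_{0}$, which gives (L2). The equalities $P=P_{0}$ and $A=A_{0}$ hold because $p,q,d$ are pairwise coprime.
\end{proof}

We now define words in many variables. Let $X$ consist of the variables of all the words $u_{j}$, together with new variables $t,t'$ and $s_{j},s'_{j}$ for $j\geq1$. Let $\bar{X}=\{\bar{z}:\,z\in X\}$ be a disjoint copy of $X$. For a word in $X\cup\bar{X}$, a bar will denote the result of interchanging every $z$ with $\bar{z}$. Put
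\[
m=[t^{\alpha},(t')^{\alpha}],\qquad a_{j}=[s_{j}^{\beta},(s'_{j})^{\beta},u_{j}].
\]
(The barred variables make the construction symmetric. This symmetry will matter only in Section \ref{sub:second}.)

Let $B$ be the elementary abelian $q$-group with basis $b_{1},\bar{b}_{1},b_{2},\bar{b}_{2},\ldots$, and let $R=\mathbb{F}_{p}[B]$ be its group algebra over the field of $p$ elements. For $b\in B$, the element $\pi(b)=q^{-1}(1+b+\cdots+b^{q-1})$ is an idempotent of the commutative ring $R$. Hence so is
\[
\varepsilon_{j}=1-\pi(b_{j})\pi(\bar{b}_{j}).
\]
Given $f\in\cM$, choose $k\geq1$ such that $f$ depends only on the first $k$ coordinates, and put
\begin{equation}
\hat{f}=\sum_{\eta\in\{0,1\}^{k},\ f(\eta)=1}\ \ \prod_{\eta_{j}=1}\varepsilon_{j}\prod_{\eta_{j}=0}(1-\varepsilon_{j})\ \in R.\label{eq:fhat}
\end{equation}
This element does not depend on $k$, and it is unchanged when every $b_{j}$ is interchanged with $\bar{b}_{j}$. The summands are orthogonal idempotents, and therefore
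\begin{equation}
f_{1}\leq f_{2}\ \Longrightarrow\ \hat{f}_{1}=\hat{f}_{2}\hat{f}_{1}.\label{eq:monotone}
\end{equation}
Expand $\hat{f}=\sum_{b\in B}c_{b}b$ with $0\leq c_{b}<p$. For each $b$ with $c_{b}\neq0$, write $b$ as a product of basis elements, and let $a(b)$ be the word obtained by replacing $b_{j}$ with $a_{j}$ and $\bar{b}_{j}$ with $\bar{a}_{j}$. Define
\[
\omega_{f}=\prod_{c_{b}\neq0}(m^{c_{b}})^{a(b)},
\]
where the factors are taken in some fixed order.

\begin{lem}
\label{lem:values}Assign to the variables $X\cup\bar{X}$ arbitrary values in a layered group. Then $P'$ is a right $R$-module, on which $b_{j}$ and $\bar{b}_{j}$ act as conjugation by $a_{j}$ and $\bar{a}_{j}$. The values of $m$ and $\bar{m}$ lie in $P'$, and in additive notation
\[
\omega_{f}=m\hat{f},\qquad\bar{\omega}_{f}=\bar{m}\hat{f}.
\]
Consequently, if $f_{1}\leq f_{2}$ and $\omega_{f_{2}}=\bar{\omega}_{f_{2}}$ for this assignment, then also $\omega_{f_{1}}=\bar{\omega}_{f_{1}}$.
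\end{lem}

\begin{proof}
By Lemma \ref{lem:layers}, $m,\bar{m}\in P'$. Also $a_{j},\bar{a}_{j}\in A'$, because $A'$ is normal and contains all commutators of $\beta$-th powers. The action of $A'$ on $P'$ factors through $A'P/P$, which is an elementary abelian $q$-group. So the module structure is well defined. The formula for $\omega_{f}$ is its definition, and the formula for $\bar{\omega}_{f}$ follows from the symmetry of $\hat{f}$. Finally, if $(m-\bar{m})\hat{f}_{2}=0$ then $(m-\bar{m})\hat{f}_{1}=0$ by (\ref{eq:monotone}).
\end{proof}

The point of the last assertion is that it concerns a single assignment. It will therefore survive when the variables are replaced by words in $x$ and $y$.

\begin{lem}
\label{lem:test}Let $\fU\subseteq\fB_{e}$ be a variety, let $\fX=\fN_{p}(\fN_{q}\fU)$, and let $f\in\cM$.
\begin{enumerate}
\item If $f(\fU)=0$, then $\omega_{f}=\bar{\omega}_{f}$ is a law of $\fX$.
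\item If $f(\fU)=1$, then there are a group $H\in\fX$ and values $h_{z}\in H$ of the variables $z\in X$, such that $\omega_{f}\neq\bar{\omega}_{f}$ for every choice of values in $H$ of the variables $\bar{X}$ in which $\bar{t}=1$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $k$ be as in (\ref{eq:fhat}), write $\xi=\xi(\fU)$, and put $J=\{j\leq k:\,\xi_{j}=1\}$. By Lemma \ref{lem:examples}, every $H\in\fX$ is layered and has $H/A\in\fU$. If $\xi_{j}=0$, then all values of $u_{j}$ in $H$ lie in $A$, and so the values of $a_{j}$ and $\bar{a}_{j}$ lie in $[A',A]\leq P$. They act trivially on $P'$. Thus, for every assignment in a group of $\fX$,
\begin{equation}
\xi_{j}=0\ \Longrightarrow\ P'\varepsilon_{j}=0.\label{eq:vanish}
\end{equation}

Suppose $f(\xi)=0$. Since $f$ preserves order, every $\eta$ with $f(\eta)=1$ has a coordinate $j$ with $\eta_{j}=1$ and $\xi_{j}=0$. By (\ref{eq:vanish}), every summand of (\ref{eq:fhat}) annihilates $P'$. So $\omega_{f}$ and $\bar{\omega}_{f}$ are both trivial, which proves (i).

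Suppose $f(\xi)=1$. The words $u_{j}$ have disjoint sets of variables. So there are a group $U\in\fU$, for instance a suitable direct product, and values of these variables in $U$, such that $u_{j}\neq1$ for all $j\in J$. For $r\in\{p,q\}$, let $T_{r}$ be the non-abelian group of order $r^{3}$ and exponent $r$. Form the restricted wreath products
\[
H_{1}=(\underbrace{T_{q}\times\cdots\times T_{q}}_{k})\wr U,\qquad H=T_{p}\wr H_{1}.
\]
Then $H\in\fX$, and $P$ is the base group of the second wreath product. Regard $U\leq H_{1}\leq H$ as subgroups.

Let $t,t'$ be two generators of the copy of $T_{p}$ at the coordinate $1\in H_{1}$. Then $P'$ is a free $\mathbb{F}_{p}[H_{1}]$-module with basis $m=[t,t']$. For $j\leq k$, let $s_{j},s'_{j}$ be two generators of the $j$-th copy of $T_{q}$ at the coordinate $1\in U$. Give all remaining variables of $X$ the value $1$. Then $a_{j}=[s_{j},s'_{j}]^{-1}[s_{j},s'_{j}]^{u_{j}}$ is central in the base group of $H_{1}$, and lies in the product of the $j$-th copies of $T_{q}$. For $j\in J$ it is non-trivial, as its two factors sit at different coordinates. So $\{a_{j}\}_{j\in J}$ is a basis of an elementary abelian $q$-subgroup of $H_{1}$.

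Now choose any values of the variables $\bar{X}$ with $\bar{t}=1$, and put $\delta=\prod_{j\in J}(1-\pi(b_{j}))\in R$. In the image of $\delta$ in $\mathbb{F}_{p}[H_{1}]$, the coefficient of $\prod_{j\in J}a_{j}$ is $(-q^{-1})^{\vert J\vert}$, so $m\delta\neq0$. For $j\in J$ we have $\delta\pi(b_{j})=0$, and hence $m\delta\varepsilon_{j}=m\delta$. For the other $j\leq k$ we have $m\delta\varepsilon_{j}=0$, by (\ref{eq:vanish}). It follows from (\ref{eq:fhat}) that
\[
m\hat{f}\delta=m\delta\hat{f}=f(\xi)\,m\delta\neq0.
\]
So $\omega_{f}=m\hat{f}$ is non-trivial. On the other hand $\bar{m}$ is trivial because $\bar{t}=1$, and therefore so is $\bar{\omega}_{f}$.
\end{proof}

We can now return to two variables. Take the words $\kappa_{z}$ given by Lemma \ref{lem:kernel} for the set $X$ and the variable $t$. Let $\theta_{f}\in F'$ be the word obtained from $\omega_{f}$ by the substitution $z\mapsto\kappa_{z}$, $\bar{z}\mapsto\bar{\kappa}_{z}$. The same substitution takes $\bar{\omega}_{f}$ to $\bar{\theta}_{f}(x,y)=\theta_{f}(x^{-1},y^{-1})$, so the two uses of the bar agree.

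\begin{defn}
For $f\in\cM$, the system $\Sigma_{f}$ consists of (L0), (L1), (L2) and the law
\begin{equation}
\theta_{f}(x^{\gamma},y^{\gamma})=\bar{\theta}_{f}(x^{\gamma},y^{\gamma}).\tag{L$_{f}$}
\end{equation}
\end{defn}

\begin{prop}
\label{prop:systems}The systems $\Sigma_{f}$ have the following properties.
\begin{enumerate}
\item If $f_{1}\leq f_{2}$, then $\Sigma_{f_{2}}$ implies $\Sigma_{f_{1}}$.
\item For every variety $\fU\subseteq\fB_{e}$ there is a group $G_{\fU}$ of exponent dividing $N$ such that, for every $f\in\cM$, $G_{\fU}$ satisfies $\Sigma_{f}$ iff $f(\fU)=0$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $g,h$ be elements of a group satisfying $\Sigma_{f_{2}}$. Part (i) follows from Lemma \ref{lem:values}, applied to the assignment $z\mapsto\kappa_{z}(g^{\gamma},h^{\gamma})$, $\bar{z}\mapsto\bar{\kappa}_{z}(g^{\gamma},h^{\gamma})$.

For (ii), let $\fX=\fN_{p}(\fN_{q}\fU)$, and put
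\[
G_{\fU}=\Gamma/\fX(K),\qquad L=K/\fX(K).
\]
Then $L\in\fX$ and $L=G_{\fU}^{\,n}$. The subgroups $P$ and $A$ of the layered group $L$ are characteristic, hence normal in $G_{\fU}$. The quotient $G_{\fU}/A$ has the normal subgroup $L/A\in\fU$, with quotient in $\fB_{n}$, so its exponent divides $d$. By Lemma \ref{lem:examples}, $G_{\fU}$ is layered and has exponent dividing $N$. It remains to decide when it satisfies (L$_{f}$).

Suppose $f(\fU)=0$. The words $\kappa_{z}$ and $\bar{\kappa}_{z}$ belong to $F^{n}$, so all their values in $G_{\fU}$ lie in $L$. Hence (L$_{f}$) holds, by Lemma \ref{lem:test}(i).

Suppose $f(\fU)=1$. Take $H$ and $(h_{z})$ from Lemma \ref{lem:test}(ii), and let $\rho:K\rightarrow H$ be the homomorphism given by Lemma \ref{lem:kernel}. Then $\rho(\theta_{f})\neq\rho(\bar{\theta}_{f})$. Since $H\in\fX$, the map $\rho$ factors through $L$, so $\theta_{f}(x,y)\neq\bar{\theta}_{f}(x,y)$ in $G_{\fU}$. The generators of $G_{\fU}$ satisfy $x^{\gamma}=x$ and $y^{\gamma}=y$, because $\gamma\equiv1\pmod n$. So (L$_{f}$) fails on them.
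\end{proof}

\section{Reduction to a single law\label{sec:single}}

We keep the notation of Section \ref{sec:systems}. Both reductions rest on the following observation, which recovers the factors of a product from the product itself.

\begin{lem}
\label{lem:split}Let $v_{1},v_{2},v_{3}\in F'$, and put $D(x,y)=v_{1}(x^{\alpha},y^{\alpha})\,v_{2}(x^{\beta},y^{\beta})\,v_{3}(x^{\gamma},y^{\gamma})$. If $G$ satisfies \emph{(L0)}, then for all $g,h\in G$
\[
D(g^{\alpha},h^{\alpha})=v_{1}(g^{\alpha},h^{\alpha}),\quad D(g^{\beta},h^{\beta})=v_{2}(g^{\beta},h^{\beta}),\quad D(g^{\gamma},h^{\gamma})=v_{3}(g^{\gamma},h^{\gamma}).
\]
\end{lem}

\begin{proof}
Modulo $N$ we have $\alpha^{2}\equiv\alpha$ and $\alpha\beta\equiv\alpha\gamma\equiv0$. So $g^{\alpha^{2}}\in g^{\alpha}Z$ and $g^{\alpha\beta},g^{\alpha\gamma}\in Z$, and likewise for $h$. As $Z$ is central and $v_{i}\in F'$, the first equality follows. The other two are proved in the same way.
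\end{proof}

\subsection{First case - laws which bound the exponent}

For $f\in\cM$ define
\[
W_{f}(x,y)=x^{N}\,E(x^{\alpha},y^{\alpha})\,E(x^{\beta},y^{\beta})^{p}\,\theta_{f}(x^{\gamma},y^{\gamma})^{-1}\,\bar{\theta}_{f}(x^{\gamma},y^{\gamma}).
\]

\begin{lem}
\label{lem:W}A group satisfies the law $W_{f}=1$ iff it satisfies $\Sigma_{f}$ and has exponent dividing $N$.
\end{lem}

\begin{proof}
The laws $\Sigma_{f}$ and $x^{N}=1$ clearly imply $W_{f}=1$. Conversely, assume $W_{f}=1$. Setting $y=1$ gives $x^{N}=1$, and in particular (L0). What is left of $W_{f}$ has the form considered in Lemma \ref{lem:split}, with $v_{1}=E$, $v_{2}=E^{p}$ and $v_{3}=\theta_{f}^{-1}\bar{\theta}_{f}$. That lemma gives (L1), (L2) and (L$_{f}$).
\end{proof}

\begin{thm}
\label{thm:periodic}For every countable partially ordered set $\Lambda$ there are words $w_{\lambda}\in F$, $\lambda\in\Lambda$, such that $w_{\lambda}(F)\leq w_{\mu}(F)$ iff $\lambda\leq\mu$. In particular, the free group of rank two has an infinite strictly ascending chain of fully invariant subgroups, each of which is generated as a fully invariant subgroup by one element.
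\end{thm}

\begin{proof}
Take $e$ to be rich, by Theorem \ref{thm:rich}(i). Let $f_{\lambda}$ be the functions of Lemma \ref{lem:poset}, and put $w_{\lambda}=W_{f_{\lambda}}$.

If $\lambda\leq\mu$, then $f_{\lambda}\leq f_{\mu}$. By Proposition \ref{prop:systems}(i) and Lemma \ref{lem:W}, the law $w_{\mu}=1$ implies the law $w_{\lambda}=1$.

If $\lambda\nleq\mu$, choose $\fU\subseteq\fB_{e}$ with $f_{\lambda}(\fU)=1$ and $f_{\mu}(\fU)=0$. By Proposition \ref{prop:systems}(ii) and Lemma \ref{lem:W}, the group $G_{\fU}$ satisfies $w_{\mu}=1$ but not $w_{\lambda}=1$.

The first assertion now follows from Remark \ref{rem:implication}, and the second is the case $\Lambda=\NN$.
\end{proof}

\begin{rem}
For the chain alone, Lemma \ref{lem:poset} can be avoided. The variety $\fB_{4}\fB_{2}$ has no finite basis of laws \cite{Br,Kl}. So it has laws $u_{j_{1}},u_{j_{2}},\ldots$ such that the variety $\fU_{k}$ defined by $x^{8},u_{j_{1}},\ldots,u_{j_{k}}$ does not satisfy $u_{j_{k+1}}$. For $f_{k}(\xi)=\max(\xi_{j_{1}},\ldots,\xi_{j_{k}})$ we have $f_{k}\leq f_{k+1}$, $f_{k}(\fU_{k})=0$ and $f_{k+1}(\fU_{k})=1$. Taking $e=8$, $p=11$ and $q=13$, we get $W_{f_{1}}(F)<W_{f_{2}}(F)<\cdots$.

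On the other hand, an infinite Burnside group cannot be avoided in a chain of this kind. If the first word $w$ of an infinite ascending chain lies outside $F'$, then $F/w(F)$ is an infinite two-generator group of finite exponent.
\end{rem}

\subsection{Second case - laws in the commutator subgroup\label{sub:second}}

A word of $F'$ vanishes whenever its arguments commute, so setting $y=1$ no longer gives any information. Instead, we compare the law with its image under $(x,y)\mapsto(x^{-1},y^{-1})$, and arrange for everything that depends on $f$ to cancel.

Assume that $e$ is odd, so that $N$ is odd and $\alpha,\beta,\gamma$ are even. For $f\in\cM$ define
\[
D_{f}(x,y)=E(x^{\alpha},y^{\alpha})\,E(x^{\beta},y^{\beta})^{p}\,\theta_{f}(x^{\gamma},y^{\gamma}),\qquad V_{f}=[x^{N},y]\,D_{f}^{-1}\bar{D}_{f}\in F'.
\]

\begin{lem}
\label{lem:central}The law $V_{f}=1$ is equivalent to the pair of laws \emph{(L0)} and $D_{f}=\bar{D}_{f}$.
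\end{lem}

\begin{proof}
One direction is clear. For the other, let $G$ satisfy $V_{f}=1$, that is
\begin{equation}
[x^{N},y]=\bar{D}_{f}(x,y)^{-1}D_{f}(x,y)\qquad\text{for all }x,y\in G.\label{eq:V}
\end{equation}
Replacing $x,y$ by their inverses inverts the right-hand side. Hence
\[
1=[x^{N},y][x^{-N},y^{-1}]=(yx^{N})^{-1}(x^{N}y)^{2}(yx^{N})^{-1}.
\]
So $(x^{N}y)^{2}=(yx^{N})^{2}=x^{-N}(x^{N}y)^{2}x^{N}$. For fixed $x$, the element $x^{N}y$ runs through $G$. Therefore every $N$-th power in $G$ commutes with every square.

Now substitute $x^{N+1},y^{N+1}$ in (\ref{eq:V}). Since $y^{N+1}$ is a square, the left-hand side becomes trivial. The right-hand side does not change. Indeed, as $\alpha,\beta,\gamma$ are even, it has the form $v(x^{2},y^{2})$ with $v\in F'$, and the substitution multiplies the arguments of $v$ by $x^{2N}$ and $y^{2N}$, which are central in $\langle x^{2},y^{2}\rangle$. So $D_{f}=\bar{D}_{f}$ is a law of $G$, and then (\ref{eq:V}) gives (L0).
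\end{proof}

\begin{lem}
\label{lem:V}The law $V_{f}=1$ is equivalent to the system $\Sigma_{f}$.
\end{lem}

\begin{proof}
Assume $\Sigma_{f}$. By (L1) and (L2), the first two factors of $D_{f}$ and of $\bar{D}_{f}$ are trivial, and by (L$_{f}$) the third factors are equal. Together with (L0), this gives $V_{f}=1$.

Conversely, let $G$ satisfy $V_{f}=1$. By Lemma \ref{lem:central}, it satisfies (L0) and $D_{f}=\bar{D}_{f}$. Apply Lemma \ref{lem:split} to $D_{f}$ and to $\bar{D}_{f}$. This gives (L$_{f}$), as well as the laws
\begin{equation}
E(x^{\alpha},y^{\alpha})=\bar{E}(x^{\alpha},y^{\alpha}),\qquad E(x^{\beta},y^{\beta})^{p}=\bar{E}(x^{\beta},y^{\beta})^{p}.\label{eq:sym}
\end{equation}
It remains to deduce (L1) and (L2).

Let $c\in G$ be a value of the left-hand side of either law in (\ref{eq:sym}). By Lemma \ref{lem:odd}, $c^{k}=c^{-1}$ for some $k\in G$. Since $N$ is odd, $k^{N}$ also inverts $c$. But $k^{N}$ is central, so
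\begin{equation}
c^{2}=1\qquad\text{and}\qquad c=c^{N}\in Z.\label{eq:real}
\end{equation}

First let $c=E(g,h)$, where $g,h$ are $\alpha$-th powers. Then $h^{p}\in Z$. As $c=[[g,h],h]$ is central, $c^{p}=[[g,h],h^{p}]=1$. Together with (\ref{eq:real}) this gives $c=1$. So (L1) holds, and Lemma \ref{lem:layers}(i) applies to $G$.

Next let $c=a^{p}$, where $a=E(g,h)$ and $g,h$ are $\beta$-th powers. By (\ref{eq:real}), $a\in P$. Since $h^{q}\in Z$,
\[
1=[[g,h],h^{q}]=a\,a^{h}\cdots a^{h^{q-1}}.
\]
Taking $p$-th powers is a homomorphism on $P$, and it sends every conjugate of $a$ to the central element $c$. Hence $c^{q}=1$, and by (\ref{eq:real}) again $c=1$. So (L2) holds.
\end{proof}

\begin{thm}
\label{thm:commutator}For every countable partially ordered set $\Lambda$ there are words $w_{\lambda}\in[F,F]$, $\lambda\in\Lambda$, such that $w_{\lambda}(F)\leq w_{\mu}(F)$ iff $\lambda\leq\mu$.
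\end{thm}

\begin{proof}
Take $e$ to be odd and rich, by Theorem \ref{thm:rich}(ii). Let $f_{\lambda}$ be the functions of Lemma \ref{lem:poset}, and put $w_{\lambda}=V_{f_{\lambda}}$. By Lemma \ref{lem:V}, the law $w_{\lambda}=1$ is equivalent to $\Sigma_{f_{\lambda}}$. By Lemma \ref{lem:poset} and Proposition \ref{prop:systems}, $\Sigma_{f_{\mu}}$ implies $\Sigma_{f_{\lambda}}$ iff $\lambda\leq\mu$. Remark \ref{rem:implication} completes the proof.
\end{proof}

\begin{rem}
The same words work in the free group $F_{r}$ of any rank $r\geq2$. If the law $w=1$ implies the law $v=1$, then $v(F_{r})\leq w(F_{r})$. Conversely, such an inclusion is mapped by an epimorphism $F_{r}\rightarrow F$ to the inclusion $v(F)\leq w(F)$. So both theorems hold in every non-abelian free group.
\end{rem}

\end{document}
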